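\documentclass{amsart}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\partial}
\newcommand{\fom}{f_\Omega}
\newcommand{\dom}{d_\Omega}
\newcommand{\oO}{\omega_\Omega}
\newcommand{\Cconz}{C^{con}_0(\bar\Omega)}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The sharp Alexandrov estimate by comparison with quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandrov's estimate bounds the modulus of continuity of a convex function
vanishing on the boundary of a convex domain $\Omega\subset\R^n$ in terms of its
Monge-Amp\`ere mass. When $\pp\Omega$ has curvature bounded away from $0$,
Griffin, Idu and Jerrard showed that the optimal modulus is of order
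$\delta^{\frac12+\frac1{2n}}$, with a sharp constant at all scales if $n=2$, and
as $\delta\to0$ if $n\ge3$ and $\pp\Omega$ is $C^2$. We give a short proof of
their theorem. It compares $\Omega$ with an ellipsoid, a parabola and a
hyperboloid, and one algebraic identity handles all three. We also reprove their
estimate for general convex domains, with a correction to its range of validity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be bounded, open and convex, and let $\Cconz$
be the set of convex functions in $C(\bar\Omega)$ that vanish on $\pp\Omega$.
According to Alexandrov's estimate (see \cite{Gutierrez}), each $u\in\Cconz$
satisfies
\[
|u(x)-u(y)|\le C_n\diam(\Omega)^{\frac{n-1}n}\,|x-y|^{\frac1n}\,
|\pp u(\Omega)|^{\frac1n},
\]
where $\pp u(\Omega)$ is the set of all subgradients of $u$ at points of
$\Omega$. The best modulus of continuity in an inequality of this kind is
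\[
\oO(\delta):=\sup\left\{\frac{|u(x)-u(y)|}{|\pp u(\Omega)|^{1/n}}\ :\
0\ne u\in\Cconz,\ \ x,y\in\bar\Omega,\ \ |x-y|\le\delta\right\}.
\]

The purpose of this note is to give a short proof of the theorem of Griffin, Idu
and Jerrard \cite{GIJ} that describes $\oO$ under the hypothesis
\begin{equation}\label{kmin}
\kappa_0:=\inf_{\pp\Omega}\kappa>0 .
\end{equation}
Here $\kappa$ is the Gaussian curvature, and the infimum runs over the points
where $\pp\Omega$ is twice differentiable, which by convexity is almost
everywhere. We write $B^n_1$ for the closed unit ball.

\begin{theorem}[{\cite[Theorem 1.1]{GIJ}}]\label{T1}
Suppose that $\Omega$ satisfies \eqref{kmin}, and set
\[
\alpha_*:=\frac{n+1}{2n},\qquad
C_*:=\left(\frac{2^{(n+1)/2}}{|B^n_1|\sqrt{\kappa_0}}\right)^{1/n}.
\]
Then
\begin{align}
\sup_{\delta>0}\ \delta^{-\alpha_*}\oO(\delta)&=C_*
&&\mbox{if }n=2,\label{main2}\\
\lim_{\delta\searrow0}\ \delta^{-\alpha_*}\oO(\delta)&=C_*
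&&\mbox{if $n\ge3$ and $\pp\Omega$ is $C^2$.}\label{main3}
\end{align}
\end{theorem}

As in \cite{GIJ}, the problem reduces to estimating the volume of a polar body,
\[
\fom(a):=|(\Omega-a)^\circ|,\qquad\mbox{where }\
K^\circ:=\{p\in\R^n: p\cdot z\le1\mbox{ for all }z\in K\}.
\]
We do this by comparing $\Omega$ with the sets
\begin{equation}\label{E.def}
E(Q,c):=\{(x',x_n)\in\R^{n-1}\times\R\ :\ x_n>0,\ \ x'\cdot Qx'<2x_n+cx_n^2\},
\end{equation}
where $Q$ is symmetric and positive definite. The boundary of $E(Q,c)$ is an
ellipsoid if $c<0$, a paraboloid if $c=0$, and one sheet of a hyperboloid if
$c>0$. Its curvature at the origin is $\det Q$ in every case.

\begin{remark}
The parameter $c$ is what shortens the proof. It enters our bounds on
$\fom(\delta e_n)$ only through the expression $2\delta+c\delta^2$, so it has no
effect as $\delta\to0$. On the other hand, taking $c$ large turns a local
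second-order expansion of $\pp\Omega$ into a \emph{global} inclusion
$\Omega\subset E(Q,c)$. Since polarity reverses inclusions, no localization of
the polar body is needed.
\end{remark}

A second theorem in \cite{GIJ} estimates $\oO$ without any curvature hypothesis.
For $a\in\Omega$, let $\dom(a):=\dist(a,\pp\Omega)$, and let $N(a)$ be the set of
unit vectors $\nu$ with $a+\dom(a)\nu\in\pp\Omega$. Let $S^\circ(a,\nu)$ be the
polar, taken in $\nu^\perp$, of the section $(\Omega-a)\cap\nu^\perp$, and
$|S^\circ(a,\nu)|$ its $(n-1)$-dimensional volume. Finally, let $s\in\Omega$ be
the Santal\'o point, where $\fom$ attains its minimum.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{GIJ}}]\label{T2}
For every $\delta>0$,
\begin{equation}\label{general}
\sup_{\dom(a)\le\delta}\ \sup_{\nu\in N(a)}\frac{\dom(a)}{2|S^\circ(a,\nu)|}
\ \le\ \oO(\delta)^n\ \le\
\sup_{\dom(a)\le\delta}\ \inf_{\nu\in N(a)}\frac{n\,\dom(a)}{|S^\circ(a,\nu)|}.
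\end{equation}
If $\delta\le\dom(s)$, both suprema over $a$ may be restricted to
$\dom(a)=\delta$.
\end{theorem}

\begin{remark}\label{rem:range}
In the arXiv version of \cite{GIJ}, to which we refer throughout, the restricted
form is asserted for all $\delta\le\max\dom$. The lower bound does hold in that
range, by \eqref{general}, but Section \ref{sec:example} shows that the upper
bound can fail. Statements about $\delta\to0$ are not affected.
\end{remark}

We close the introduction with a comparison to earlier work. The reduction to
$\fom$, the inscribed ellipsoid, the planar parabola, and the chord argument
behind Theorem \ref{T2} all come from \cite{GIJ}, and we include condensed
proofs. The comparison with cones that underlies the reduction is classical; see
\cite{Gutierrez}, and \cite{Porricelli} for its relation to polar bodies. For the
upper bound in \eqref{main3}, which is the hard part, \cite{GIJ} approximates
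$\pp\Omega$ locally by paraboloids. That requires uniform estimates for rotated
graphs, a rescaling, Brouwer's fixed point theorem, and a limiting volume
computation. The asymptotics of $\fom$ at an individual boundary point were found
earlier by Meyer and Werner \cite[Lemma 13]{MW}, who enclose the body in the union
of a spherical cap and a truncated cone; see also Sasaki \cite{Sasaki} for smooth
domains. Berck, Bernig and Vernicos \cite[Propositions 2.6--2.8]{BBV} treat the
volume density of a Hilbert geometry similarly, using paraboloids and a
truncation estimate. That quadrics have quadrics as polars is of course
classical. What we add is the circumscribed hyperboloid, which removes the
localization step and is easily chosen uniformly along the boundary, together
with a single computation covering all three quadrics. No result of these papers
is used in the proof of Theorem \ref{T1}, which consists of Proposition
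\ref{prop:polar} and Section \ref{sec:proof}.

\section{Preliminaries, and the proof of Theorem \ref{T2}}

Orthonormal coordinates $(x',x_n)$ are said to be \emph{adapted to}
$b\in\pp\Omega$ if $b$ is the origin and $\Omega\subset\{x_n>0\}$. If $b$ is a
boundary point nearest to $a\in\Omega$, then $\{x_n=0\}$ is tangent to the ball
of radius $\dom(a)$ about $a$, so that
\begin{equation}\label{nearest}
a=\dom(a)\,e_n .
\end{equation}
Twice differentiability at $b$ means that, in adapted coordinates, $\Omega$
coincides near the origin with $\{x_n>g(x')\}$, where
\begin{equation}\label{expand}
g(x')=\tfrac12\,x'\cdot Q_b\,x'+o(|x'|^2).
\end{equation}
In that case $Q_b\ge0$ and $\kappa(b)=\det Q_b$, so \eqref{kmin} makes $Q_b$
positive definite.

\begin{proposition}\label{prop:polar}
For every $\delta>0$,
\[
\oO(\delta)^n=\sup\{1/\fom(a)\ :\ a\in\Omega,\ \dom(a)\le\delta\}.
\]
\end{proposition}

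\begin{proof}
\emph{Step 1: the upper bound.}
Let $u\in\Cconz$, $|x-y|\le\delta$ and $u(x)<u(y)$. Slide the segment $[x,y]$ as
far as possible within $\bar\Omega$ in the direction $y-x$. We obtain a segment
$[a,b]$ with $b\in\pp\Omega$. Increments of a convex function do not decrease
under this motion, so
\[
0<u(y)-u(x)\le u(b)-u(a)=-u(a).
\]
In particular $a\in\Omega$, and $\dom(a)\le\delta$. If $p\in(\Omega-a)^\circ$ and
$0<t<-u(a)$, the function $z\mapsto u(z)-tp\cdot(z-a)$ is at least $-t$ on
$\pp\Omega$ and less than $-t$ at $a$. It therefore has an interior minimum,
which means that $tp\in\pp u(\Omega)$. Thus $|\pp u(\Omega)|\ge t^n\fom(a)$, and
letting $t\nearrow-u(a)$ gives
$|\pp u(\Omega)|\ge|u(y)-u(x)|^n\fom(a)$.

\emph{Step 2: the lower bound.}
Given $a\in\Omega$ with $\dom(a)\le\delta$, let
$\gamma(z):=\inf\{t>0:z\in t(\Omega-a)\}$ and $u(x):=\gamma(x-a)-1$. Then
$\gamma$ is sublinear and $u\in\Cconz$. If $p\in\pp u(x)$ and $z\in\Omega-a$,
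then for small $t>0$,
\[
tp\cdot z\le u(x+tz)-u(x)\le t\gamma(z)\le t .
\]
Hence $\pp u(\Omega)\subset(\Omega-a)^\circ$. As $u$ changes by $1$ between $a$
and a nearest boundary point, $\oO(\delta)^n\ge1/\fom(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $a\in\Omega$ and $\nu\in N(a)$, and write $d=\dom(a)$, $L=(\Omega-a)^\circ$
and $S^\circ=S^\circ(a,\nu)$. The set $\Omega-a$ contains $\{|z|<d\}$ and lies in
$\{z\cdot\nu<d\}$, so
\[
[0,\nu/d]\subset L\subset\{|p|\le1/d\}.
\]
The orthogonal projection of $L$ onto $\nu^\perp$ is $S^\circ$. Indeed, with
$\gamma$ as above, $L$ and $S^\circ$ consist of the linear functionals dominated
by $\gamma$ on $\R^n$ and on $\nu^\perp$ respectively, and the Hahn-Banach
theorem applies. The length of the chord of $L$ over $q\in S^\circ$ is a concave
function of $q$, with values in $[0,2/d]$, and it is at least $1/d$ at $q=0$.
Comparing the region under its graph with a cone and a cylinder over $S^\circ$,
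we get
\[
\frac{|S^\circ|}{nd}\le\fom(a)\le\frac{2|S^\circ|}{d}.
\]
Now \eqref{general} follows from Proposition \ref{prop:polar}.

In polar coordinates,
$\fom(a)=\frac1n\int_{S^{n-1}}(\sup_{x\in\Omega}x\cdot v-a\cdot v)^{-n}\,dv$,
so $\fom$ is convex. If $\dom(a)\le\delta\le\dom(s)$, the segment $[a,s]$
contains a point $a'$ with $\dom(a')=\delta$, and $\fom(a')\le\fom(a)$. The
supremum in Proposition \ref{prop:polar} can then be restricted to
$\dom(a)=\delta$, which proves the last assertion.
\end{proof}

\section{An example}\label{sec:example}

Here we justify Remark \ref{rem:range}. Let $\Omega\subset\R^2$ be the triangle
with vertices $(0,\pm1)$ and $(16,0)$, and let $\delta<1$ be its inradius. The
only point with $\dom(a)=\delta$ is $a=(\delta,0)$, and $-e_1\in N(a)$. The
corresponding section lies in $\{0\}\times(-1,1)$, so $|S^\circ(a,-e_1)|\ge2$.
The restricted upper bound would therefore give $\oO(\delta)^2\le\delta<1$.

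However, $\Omega$ contains the rectangle $(0,8)\times(-\frac12,\frac12)$, whose
polar about its center $(4,0)$ is a rhombus of area $1$. Thus $\fom(4,0)\le1$,
and Proposition \ref{prop:polar} gives $\oO(\delta)\ge1$.

\section{Proof of Theorem \ref{T1}}\label{sec:proof}

The following lemma contains the only computation. We then apply it with $c<0$,
$c=0$ and $c>0$ in turn.

\begin{lemma}\label{lem:quadric}
Let $E=E(Q,c)$ be as in \eqref{E.def}, let $\delta>0$ satisfy $1+c\delta>0$, and
suppose that $a:=\delta e_n\in\Omega$. Set
\[
V:=\frac{|B^n_1|\sqrt{\det Q}}{(2\delta+c\delta^2)^{(n+1)/2}} .
\]
\begin{itemize}
\item[(i)] If $\Omega\subset E$, then $\fom(a)\ge V$.
\item[(ii)] If $E\subset\Omega$ and $c\le0$, then $\fom(a)\le V$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $m=1+c\delta>0$ and $t=2\delta+c\delta^2>0$. Factoring the difference of
squares gives
\[
(\delta+mx_n)^2-(x_n-\delta)^2=t\,(2x_n+cx_n^2).
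\]
Consequently
\[
x\in E\quad\Longleftrightarrow\quad
\big(t\,x'\cdot Qx'+(x_n-\delta)^2\big)^{1/2}<\delta+mx_n ;
\]
note that the inequality on the right forces $\delta-x_n<\delta+mx_n$, that is,
$x_n>0$. With $z=x-a$ we have $\delta+mx_n=t+mz_n$. Dividing by $t$, we find that
\[
E-a=\{z:\ |Az|-w\cdot z<1\},\qquad
A:=\begin{pmatrix}t^{-1/2}Q^{1/2}&0\\0&t^{-1}\end{pmatrix},\quad w:=A(me_n).
\]
Now $|Az|-w\cdot z=\max_{p\in K}p\cdot z$ for the ellipsoid $K:=AB^n_1-w$, and
$|K|=|B^n_1|\det A=V$. In particular $K\subset(E-a)^\circ$, which gives (i). If
$c\le0$, then $m\le1$, so $0\in K$. Since the closure of $E-a$ is $K^\circ$, the
bipolar theorem yields $(E-a)^\circ=K$, which gives (ii).
\end{proof}

\begin{proposition}\label{prop:ellipsoid}
If \eqref{kmin} holds, then
$\liminf_{\delta\searrow0}\delta^{-\alpha_*}\oO(\delta)\ge C_*$.
\end{proposition}

\begin{proof}
Fix $\theta>1$ and a point $b$ where $\pp\Omega$ is twice differentiable, and use
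coordinates adapted to $b$. For $c<0$, every $x\in E(\theta Q_b,c)$ satisfies
\[
\tfrac\theta2\,x'\cdot Q_b\,x'<x_n<2/|c| .
\]
These ellipsoids thus shrink to the origin as $c\to-\infty$, and by
\eqref{expand} we can fix $c<0$ with $E(\theta Q_b,c)\subset\Omega$. For
$\delta<1/|c|$ the point $\delta e_n$ lies in $E(\theta Q_b,c)$, and
$\dom(\delta e_n)\le\delta$. By Proposition \ref{prop:polar} and Lemma
\ref{lem:quadric}(ii),
\[
\oO(\delta)^n\ge
\frac{(2\delta+c\delta^2)^{(n+1)/2}}{|B^n_1|\sqrt{\theta^{n-1}\kappa(b)}} .
\]
Divide by $\delta^{(n+1)/2}$ and let $\delta\searrow0$. Then let
$\theta\searrow1$ and take the supremum over $b$.
\end{proof}

\begin{proposition}\label{prop:parabola}
If $n=2$ and \eqref{kmin} holds, then $\oO(\delta)\le C_*\delta^{3/4}$ for all
$\delta>0$.
\end{proposition}

\begin{proof}
Let $\dom(a)\le\delta$, and use coordinates adapted to a boundary point nearest
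to $a$. By \eqref{nearest}, the projection of $\Omega$ on the $x_1$-axis is an
open interval $I$ containing $0$. The lower boundary of $\Omega$ is the graph of
a convex function $g\ge0$ on $I$ with $g(0)=0$, and \eqref{kmin} gives
$g''\ge\kappa_0(1+g'^2)^{3/2}\ge\kappa_0$ almost everywhere. The right derivative
$g'_+$ is nondecreasing and $g'_+(0)\ge0$, so
$g'_+(t)\ge\int_0^tg''\ge\kappa_0t$ for $t>0$. Integrating, and arguing
symmetrically for $t<0$, we obtain $g(t)\ge\kappa_0t^2/2$ on $I$. Thus
$\Omega\subset E(\kappa_0,0)$, and Lemma \ref{lem:quadric}(i) gives
\[
\frac1{\fom(a)}\le\frac{(2\dom(a))^{3/2}}{\pi\sqrt{\kappa_0}}
\le C_*^2\,\delta^{3/2}.
\]
We conclude by Proposition \ref{prop:polar}.
\end{proof}

\begin{proposition}\label{prop:hyperboloid}
If $\pp\Omega$ is $C^2$ and \eqref{kmin} holds, then for each $\theta\in(0,1)$
there is a $c>0$ such that
\begin{equation}\label{allscales}
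\oO(\delta)^n\le
\frac{(2\delta+c\delta^2)^{(n+1)/2}}{|B^n_1|\sqrt{\theta^{n-1}\kappa_0}}
\qquad\mbox{for all }\delta>0 .
\end{equation}
In particular, $\limsup_{\delta\searrow0}\delta^{-\alpha_*}\oO(\delta)\le C_*$.
\end{proposition}

\begin{proof}
For $b,x\in\pp\Omega$, let $(x',x_n)$ be the coordinates of $x$ in a system
adapted to $b$. The quantities $x_n\ge0$ and $x'\cdot Q_bx'$ do not depend on
which adapted system is used, and they are continuous functions of the pair
$(b,x)$. We claim that for some $c>0$,
\begin{equation}\label{claim}
\theta\,x'\cdot Q_b\,x'\le2x_n+cx_n^2\qquad\mbox{for all }b,x\in\pp\Omega .
\end{equation}

\emph{Step 1: nearby pairs.}
Write $\Omega=\{\rho<0\}$, with $\rho\in C^2(\R^n)$ and $\nabla\rho\ne0$ on
$\pp\Omega$. The quadratic form $H_b:=D^2\rho(b)/|\nabla\rho(b)|$ restricts to
$Q_b$ on the tangent hyperplane at $b$. Since $\rho(x)=\rho(b)=0$ and $D^2\rho$
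is uniformly continuous on $\bar\Omega$, Taylor's formula gives
\[
2x_n=(x-b)\cdot H_b\,(x-b)+o(|x-b|^2)
\]
as $|x-b|\to0$, uniformly in $b$. It follows that $x_n=O(|x-b|^2)$, and hence that
$2x_n=x'\cdot Q_bx'+o(|x'|^2)$, again uniformly. By compactness, the $Q_b$ are
uniformly positive definite. So there is an $r>0$ such that
$\theta\,x'\cdot Q_bx'\le2x_n$ whenever $|x-b|<r$.

\emph{Step 2: distant pairs.}
If $x\ne b$, then $x_n>0$, for otherwise the segment $[b,x]$ would lie in
$\pp\Omega$, contradicting $Q_b>0$. Therefore $x'\cdot Q_bx'/x_n^2$ is continuous
on the compact set of pairs with $|x-b|\ge r$. Any upper bound $c>0$ for it gives
\eqref{claim}.

\emph{Step 3: conclusion.}
Let $\dom(a)\le\delta$, and use coordinates adapted to a boundary point $b$
nearest to $a$. Each point of $\Omega$ lies strictly above a point of $\pp\Omega$
with the same $x'$, so \eqref{claim} implies that $\Omega\subset E(\theta Q_b,c)$.
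By \eqref{nearest} and Lemma \ref{lem:quadric}(i), $1/\fom(a)$ is at most the
right-hand side of \eqref{allscales}, because $\dom(a)\le\delta$ and
$\det Q_b\ge\kappa_0$. Proposition \ref{prop:polar} now gives \eqref{allscales}.
The last assertion follows on letting $\delta\searrow0$ and then
$\theta\nearrow1$.
\end{proof}

Propositions \ref{prop:ellipsoid} and \ref{prop:parabola} prove \eqref{main2},
and Propositions \ref{prop:ellipsoid} and \ref{prop:hyperboloid} prove
\eqref{main3}. This establishes Theorem \ref{T1}.

\end{document}
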